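# Two Cold Atoms in a Modulated Harmonic Trap: Complete Suppression of Parametric Resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the relative motion of two atoms with a repulsive contact interaction in a parametrically unstable one-dimensional trap. Numerical work has shown that the interaction slows the exponential heating. We prove that it can stop the heating altogether. For every repulsion strength and every even level, a weak sinusoidal drive of amplitude $\alpha$ admits a smooth correction, exponentially small in $1/\alpha$, that turns the level into an exact Floquet bound state. The correction changes neither the period nor the classical growth rate. We also construct classically unstable periodic drives under which an eigenstate of the static trap returns exactly to itself. Hence the occurrence of parametric resonance does depend on the interaction. For the uncorrected sinusoid, we prove that the level survives for an exponentially long time.

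## I. Introduction

Modulating a trap at twice its frequency is a standard way to excite cold atoms. Without interaction, the quantum dynamics follows from the classical equation of motion [1], and when that equation is unstable there are no Floquet bound states [2]. Impenetrable bosons heat in the same way [3,4].

A finite interaction breaks the scale invariance behind these results. Quinn and Haque [3] found, in a variational mean-field approximation, that it removes the resonance at weak driving. Ebert, Volosniev and Hammer [5] treated two atoms numerically and observed a strongly reduced heating rate. They still expected the energy to diverge throughout the classical instability region, because the drive couples each level to highly excited states that barely feel the interaction. They left a rigorous analysis open. The closest rigorous result we know is Kawamoto's [6]: for smooth decaying potentials, the Floquet spectrum in the unstable region has no singular continuous part. It does not decide whether bound states exist.

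Here we show that the heating rate can be exactly zero. The expectation of Ref. [5] was formulated for a sinusoidal drive, but the reasoning behind it does not rely on the waveform. We disprove it for general smooth periodic drives.

Exceptional drives that prevent escape are known for a modulated delta well [7] and for lattices [8], where the free motion is not exponentially unstable. Our construction parametrizes solutions by a free function, in the spirit of the flatness method [9]. It also borrows local control by linearization [10] and the compactness–uniqueness argument [11].

Section II defines the model. Section III constructs non-radiating sources for the non-interacting trap. Section IV states and proves the results, and Sec. V lists what remains open. Three appendices contain the technical steps.

## II. Formulation of the problem

The center of mass separates, and we consider only the relative motion. In trap units it obeys

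$$i\partial_t\Psi=\Big[-\tfrac12\partial_x^2+\tfrac12W(t)x^2+g\,\delta(x)\Big]\Psi,\qquad W=\omega^2,\quad g>0. \tag{1}$$

Odd states do not feel the interaction, so $\Psi$ is taken even, with $\Psi'(0^+)=g\Psi(0)$. For smooth positive $W$ the Hamiltonian has a fixed domain and generates a unitary evolution. We denote its expectation value by $\epsilon(t)$ and use the energy norm $\|\Psi\|_\Sigma^2=\|\Psi'\|^2+\|x\Psi\|^2$.

For $W=1$, the normalized even eigenstates $\varphi_j$ have energies $E_j$ determined by $m(E_j)=g$ [12], where

$$m(z)=-\frac{2\,\Gamma(\frac34-\frac z2)}{\Gamma(\frac14-\frac z2)},\qquad E_j=2j+\tfrac12+\Delta_j,\quad 0<\Delta_j<1. \tag{2}$$

Our reference drive is

$$W_s(t)=1+\alpha(\nu+\sin2t),\qquad |\nu|<\tfrac12 .$$

The value $\nu=0$ is the resonant case $T=1/2$ of Ref. [5], and $\nu$ moves the trap across the principal instability region. For small $\alpha>0$, the equation $\ddot x+W_sx=0$ has the Floquet exponent $\gamma=\frac\alpha4\sqrt{1-4\nu^2}+O(\alpha^2)>0$.

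Constants $C$ never depend on $\alpha$ or $t$, and $H^s$ denotes a Sobolev space in the time variable.

## III. Non-interacting case

*Growth of the energy.* For $g=0$, the matrix of second moments of $(x,p)$ evolves with the classical flow. It is positive definite by the uncertainty relation. Hence, for a periodic drive with exponent $\gamma>0$, every finite-energy state has $\epsilon(t)$ comparable to $e^{2\gamma t}$. Odd extension gives the same result for $1/g=0$.

*Scale transformation.* We allow temporarily a time-dependent coupling $G$. For smooth $\lambda>0$, put

$$dt=\lambda^2d\tau,\qquad \Psi(x,t)=\lambda^{-1/2}e^{i\dot\lambda x^2/2\lambda}f(x/\lambda,\tau).$$

Then $\Psi$ solves Eq. (1) with $(W,G)$ exactly when $f$ solves it with $(\tilde W,\tilde G)$, where [5]

$$\tilde G=\lambda G,\qquad W=\lambda^{-3}(\partial_\tau^2+\tilde W)\lambda^{-1}. \tag{3}$$

Classical trajectories are related by $x=\lambda y$, and successive transformations compose.

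We use this in two ways. The solution of $\ddot\lambda+W\lambda=\lambda^{-3}$ with $\lambda(0)=1$, $\dot\lambda(0)=0$ gives $\tilde W=1$, which we call the static frame. Conversely, $\lambda=\tilde G/g$ converts any positive coupling $\tilde G(\tau)$ into the constant $g$.

*Sources that do not radiate.* A wave emitted from the origin refocuses there after half an oscillation, where a second source can absorb it.

Let $W\ge1/2$ be smooth, and let $U_0$ be the non-interacting propagator. Let $J(t,t')$ be the classical trajectory that leaves the origin at time $t'$ with unit velocity. Denote by $\kappa(t)$ the last zero of $J(t,\cdot)$ before $t$.

**Lemma 1.** For smooth $\beta$, the function

$$\Psi_\beta(t)=-i\int_{\kappa(t)}^tU_0(t,t')\,\delta\;\beta(t')\,dt'$$

is square integrable and has finite energy. It solves Eq. (1) with $g\delta\Psi$ replaced by the source $\sigma(t)\delta$. This source and the value $q(t)=\Psi_\beta(0,t)$ are

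$$\sigma=\beta+i\dot\kappa^{3/4}\,\beta\circ\kappa,\qquad q(t)=-i\int_{\kappa(t)}^t\frac{\beta(t')\,dt'}{\sqrt{2\pi iJ(t,t')}} . \tag{4}$$

Moreover,

$$\frac{d}{dt}\|\Psi_\beta\|^2=2\,\mathrm{Im}(\bar q\sigma). \tag{5}$$

For $W=1$ we also have $\|\Psi_\beta\|_\Sigma+\|x^2\Psi_\beta\|\le C\|\beta\|_{H^1(t-\pi,t)}$.

*Proof.* First let $W=1$, so that $\kappa=t-\pi$. Let $H_0$ be the oscillator Hamiltonian and $\phi_l$ its even eigenfunctions. Then

$$\Psi_\beta=-i\sum_l\phi_l(0)\phi_l\int_0^\pi e^{-i(2l+1/2)u}\beta(t-u)\,du .$$

The numbers $\phi_l(0)$ are bounded. By Bessel's inequality, the sum and its time derivatives converge in $L^2$. Integration by parts gives

$$\Psi_\beta=H_0^{-1}(i\partial_t\Psi_\beta)-[\beta(t)+i\beta(t-\pi)]\,H_0^{-1}\delta .$$

This proves the equation of motion and the norm bound, and Eq. (5) follows from the equation of motion. To find $q$, apply $e^{-\varepsilon H_0}$, use Mehler's formula at the origin, and let $\varepsilon\to0$. Dominated convergence applies because $|\sin(u-i\varepsilon)|\ge\sin u$.

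For general $W$, pass to the static frame. There $J=\lambda(t)\lambda(t')\sin(\tau-\tau')$, so $\kappa$ becomes the shift by $-\pi$ and $\dot\kappa=\lambda^2(\kappa)/\lambda^2(t)$. The sources $\beta,\sigma$ acquire a factor $\lambda^{3/2}$, and $q$ acquires $\lambda^{1/2}$. Transforming back gives Eq. (4). ∎

Thus, whenever $q\neq0$ and $\mathrm{Im}(\bar q\sigma)=0$, the function $\Psi_\beta$ solves the interacting problem with the real coupling $G=\sigma/q$.

*Rotating frame.* Take $E=2j+\frac12+\Delta$ with $0<\Delta<1$, and set $\theta=\pi\Delta$, so that $\sin\theta\neq0$. Write $\beta=e^{-iEt}b$, $\sigma=e^{-iEt}Sb$ and $q=e^{-iEt}Qb$. With $d=t-\kappa(t)$,

$$Sb=b-c\;b\circ\kappa,\qquad Qb(t)=\int_0^\pi P(u)\,a(t,u)\,b\big(t-ud(t)/\pi\big)\,du. \tag{6}$$

Here $c=-i\dot\kappa^{3/4}e^{iEd}$ and $P(u)=-i(2\pi i\sin u)^{-1/2}e^{iEu}$, and the amplitude $a$ is defined by Eq. (4). If $W$ and $b$ are $\pi$-periodic, then $\Psi_\beta(t+\pi)=e^{-i\pi E}\Psi_\beta(t)$, even in an unstable trap. Equation (5) then gives

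$$\int_0^\pi\mathrm{Im}(\overline{Qb}\,Sb)\,dt=0. \tag{7}$$

For $W=1$ we have $d=\pi$, $a=1$, $c=e^{i\theta}$, and we call the operators $S_0,Q_0$. They multiply $e^{-i(z-E)t}$ by

$$\hat S(z)=1+ie^{i\pi z},\qquad \hat Q(z)=-\frac{\pi e^{i\pi(z/2+1/4)}}{\Gamma(\frac34+\frac z2)\Gamma(\frac34-\frac z2)} \tag{8}$$

(see Eq. 5.12.6 of Ref. [13]). The reflection formula gives $\hat S=m\hat Q$. In particular, $b=1$ with $E=E_j$ generates a nonzero multiple of $e^{-iE_jt}\varphi_j$.

We abbreviate $\rho=\hat Q(E)\neq0$, $m_n=m(E+2n)$ and $e_n=e^{-2int}$. Appendix A shows that $m_0>0$, $m'(E)>0$ and

$$m_n\notin\{0,m_0\},\qquad m_nm_{-n}\ne m_0^2\qquad(n\neq0). \tag{9}$$

## IV. Interacting case

Fix $g>0$, a level $j\ge0$, a detuning $|\nu|<1/2$ and an integer $k\ge0$. Define

$$A=\int_0^\infty\frac{2\Delta_j\,dy}{\cosh y+2|\nu|},$$

and fix $0<A'<A$. At exact resonance, $A=\pi\Delta_j$. The following statements hold for all sufficiently small $\alpha>0$.

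**Theorem 1.** There is a real, smooth, $\pi$-periodic function $\eta$ with $\|\eta\|_{C^k}\le e^{-A'/\alpha}$ such that:

1. The drive $W_*=W_s+\eta$ has exactly the same classical Floquet multipliers as $W_s$.
2. Equation (1) with $W=W_*$ has a normalized solution satisfying $\Psi_*(t+\pi)=e^{-i\pi E}\Psi_*(t)$, with $E=E_j+O(\alpha)$.
3. For all $t$, $\|\Psi_*(t)-e^{-iEt}\varphi_j\|_\Sigma\le C\alpha$. In particular, $|\epsilon(t)-E_j|\le C\alpha$.

**Corollary.** Under the uncorrected drive $W_s$, the solution with $\Psi(0)=\varphi_j$ satisfies

$$|\langle\varphi_j|\Psi(t)\rangle|^2\ge1-C\alpha^2\qquad\text{for }0\le t\le e^{A'/\alpha}.$$

**Theorem 2.** Let the system start in $\varphi_j$ at $t=0$.

1. There is a smooth drive, equal to $1$ for $t\le0$ and to a time translate of $W_*$ for $t\ge10$, that loads the system exactly into $\Psi_*$.
2. For every $0<\gamma'<\gamma$, there is a smooth periodic drive with classical Floquet exponent at least $\gamma'$ that returns the system to $\varphi_j$, up to a phase, after every period. It joins the static trap smoothly at $t=0$.

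In both cases $\|W-1\|_{C^k}\le C\alpha$, and $|\epsilon(t)-E_j|\le C\alpha$ for all $t\ge0$.

Under the same drives, every finite-energy state heats exponentially if $g=0$ or $1/g=0$.

For the proofs, fix $A'<A''<A$ and put $\varepsilon=e^{-A''/\alpha}$ and $K=k+3$. Until we turn to Theorem 2, the operators $S,Q$ belong to $W_s$ and act on $\pi$-periodic functions.

*Approximate solution.* We start from the following estimate, proved in Appendix B.

**Lemma 2.** There is a compact interval $I$, centered at $E_j$ and independent of $\alpha$, with this property. For each $E\in I$ there are a smooth periodic $b_1$ and a complex constant $G_1$, continuous in $E$, such that

$$\|b_1-1\|_{H^K}+|G_1-m(E)|\le C\alpha,\qquad\|Sb_1-G_1Qb_1\|_{H^K}\le\varepsilon .$$

Equation (7) implies $|\mathrm{Im}\,G_1|\le C\varepsilon$. Hence $\mathrm{Im}(\overline{Qb_1}\,Sb_1)=O(\varepsilon)$ in $H^K$.

*Exact solution.* We must remove this remaining flux. A direct perturbation argument is obstructed by the map $b\mapsto b\circ\kappa$, which is not norm-continuous in $\alpha$. We therefore prescribe the emitted and absorbed fluxes separately.

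Set $h=\mathrm{Im}(\overline{Qb_1}\,b_1)$. We look for $b$ and a real constant $\mu$ with $\mathrm{Im}\int_0^\pi(b-b_1)\,dt=0$ and

$$\mathrm{Im}\big[\overline{Qb}\;b\big]=h,\qquad \mathrm{Im}\big[\big((c\,\overline{Qb})\circ\kappa^{-1}\big)\,b\big]=h\circ\kappa^{-1}+\mu. \tag{10}$$

Composing the second equation with $\kappa$ and subtracting it from the first gives $\mathrm{Im}(\overline{Qb}\,Sb)=-\mu$. By Eq. (7), every smooth solution has $\mu=0$ and thus zero flux. The pair $(b_1,0)$ solves Eq. (10) up to $O(\varepsilon)$.

In Eq. (10), the map $\kappa$ acts on the unknown only through $Q$. Appendix B shows that $Q$ maps $H^s$ to $H^{s+1/2}$. It also shows that $b\mapsto Qb$ and $b\mapsto(Qb)\circ\kappa^{-1}$ both converge to $Q_0$ in operator norm on $H^K$ as $\alpha\to0$. It is therefore enough to invert the linearization at $\alpha=0$, $b=1$.

At $\alpha=0$ the left-hand sides of Eq. (10) are $\mathrm{Im}\,Z$ and $\mathrm{Im}(e^{i\theta}Z)$, with $Z=\overline{Q_0b}\,b$. These two quantities determine $Z$. For a variation $v=\sum v_ne_n$ of $b$, the variation of $Z$ is

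$$\bar\rho\,v+\overline{Q_0v}=\bar\rho\sum_n\Big(v_n+\frac{m_0}{m_{-n}}\,\overline{v_{-n}}\Big)e_n .$$

This map is an isomorphism plus a compact operator. We have added one unknown and one constraint, so the full linearization has Fredholm index zero.

Consider an element of its kernel. Equation (9) forces $v_n=0$ for $n\ne0$. The coefficient $v_0$ is real by the constraint. Since $\bar\rho=(1-e^{-i\theta})/m_0$, it contributes $2v_0\sin\theta/m_0$ to both equations. Hence $v_0=\mu=0$.

The linearization is thus invertible, uniformly for $E\in I$. Equation (10) is quadratic in $b$, so the contraction principle gives a solution, continuous in $E$, with $\|b-b_1\|_{H^K}\le C\varepsilon$.

This solution is smooth. At each $t$, Eq. (10) is a real $2\times2$ linear system for $b(t)$, whose determinant has modulus close to $|\rho|^2\sin\theta$. If $b\in H^s$ with $s\ge K$, the coefficients lie in $H^{s+1/2}$, and so does $b$.

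We conclude that $\Psi_\beta$ is an exact Floquet solution in the trap $W_s$. Its coupling $G=Sb/Qb$ is real, smooth and periodic, and $\|G-\mathrm{Re}\,G_1\|_{H^K}\le C\varepsilon$.

*Return to constant coupling.* The time average of $G^2$ is continuous in $E$ and equals $m(E)^2+O(\alpha)$. Since $m'>0$, it equals $g^2$ for some $E=E_j+O(\alpha)$. For this $E$ we have $\|G/g-1\|_{H^K}\le C\varepsilon$.

Apply Eq. (3) with $\tilde W=W_s$, $\tilde G=G$ and $\lambda=G/g$. The new coupling is $g$, and the new period is $\int_0^\pi\lambda^2d\tau=\pi$. The new trap $W_*$ differs from $W_s$ by $O(\varepsilon)$ in $C^k$. Because $\lambda$ is periodic, both the classical multipliers and the Floquet property are preserved. This proves parts 1 and 2 of Theorem 1.

In the static frame, the solution is generated by $\beta=e^{-iE_j\tau}b_*(\tau)$, where $b_*=1+O(\alpha)$ in $H^K$ on every fixed interval. On such an interval the total scale factor is $1+O(\alpha)$ in $C^1$. The norm bound of Lemma 1 therefore gives part 3 over one period, after normalization and a choice of phase. It also gives $\|x^2\Psi_*\|\le C$. Periodicity extends both bounds to all times. ∎

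*Sinusoidal drive.* Let $U$ be the interacting propagator for $W_s$. Duhamel's formula gives

$$\|U(t,0)\Psi_*(0)-\Psi_*(t)\|\le\tfrac t2\,\|\eta\|_\infty\sup_{t'}\|x^2\Psi_*(t')\|\le Ct\varepsilon .$$

Hence $\|U(t,0)\varphi_j-e^{-iEt}\varphi_j\|\le C\alpha$ for $t\le e^{A'/\alpha}$. Projecting onto the orthogonal complement of $\varphi_j$ proves the Corollary. ∎

*Starting from an eigenstate.* We now work in the static frame with $E=E_j$ and write $F(b)=\mathrm{Im}(\overline{Q_0b}\,S_0b)$. Appendix C proves that zero-flux solutions can be joined.

**Lemma 3.** Let $b_\pm$ be smooth, with $F(b_\pm)=0$ on $\mathbb R$. Suppose both lie within a sufficiently small distance $\varepsilon_0$ of $1$ in $H^K(-3\pi,5\pi)$. Then there is a smooth $b$ with $F(b)=0$, equal to $b_-$ for $\tau\le0$ and to a positive multiple of $b_+$ for $\tau\ge2\pi$. It lies within $C\varepsilon_0$ of $1$ in the same norm.

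Apply the lemma with $b_-=1$ and $b_+=b_*$. The resulting coupling $\tilde G=S_0b/Q_0b$ is positive. It equals $g$ for $\tau\le0$ and agrees with the coupling of $b_*$ for $\tau\ge3\pi$. Equation (3) with $\lambda=\tilde G/g$ gives the loading pulse, which ends at $t=3\pi+O(\alpha)<10$. The bounds on $W$ and $\epsilon$ follow as above. This proves part 1 of Theorem 2.

Exchanging $b_-$ and $b_+$ gives a pulse that unloads $\Psi_*(0)$ into $\varphi_j$. Now load the state, hold it for $n$ further periods of $W_*$, and unload it. The classical transfer matrix of this sequence is

$$M_n=M_{\rm out}M^nM_{\rm in},\qquad\|M_n\|\ge e^{n\pi\gamma}/C,$$

where $M$ is the one-period matrix of $W_*$.

Write $M_n$ as a rotation times a positive symmetric matrix. Waiting in the static trap for a time less than $2\pi$ cancels the rotation and changes only the phase of $\varphi_j$. The complete sequence then has the classical multiplier $\|M_n\|$ and lasts $n\pi+O(1)$. For large $n$, its periodic repetition has exponent at least $\gamma'$. This proves part 2. ∎

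## V. Summary and Outlook

Any finite contact repulsion can suppress the principal parametric resonance completely for a chosen even level, at weak driving. The required departure from a sinusoid is smaller than every power of the amplitude. Coupling to highly excited states therefore does not by itself imply heating, since the emitted waves can cancel exactly.

The results hold unchanged for $s$-wave relative motion in an isotropic three-dimensional trap with scattering length $a_s<0$. The reduced radial function obeys the same half-line problem with $g=-1/a_s$.

The protection concerns one state of the relative motion, and the center of mass remains resonant. We have not shown that the exponent $A$ is optimal. For the exact sinusoid, the Corollary bounds the population loss but not the energy, and eventual heating remains undecided. Whether the interaction can cause unbounded heating in a classically stable trap is also not addressed here.

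## Appendix A: Properties of the static spectrum

The reflection formula gives $m(z)=2\tan[\frac\pi2(z-\frac12)]\,\Lambda(z)$, where for $z>-\frac12$

$$\Lambda(z)=\frac{\Gamma(\frac z2+\frac34)}{\Gamma(\frac z2+\frac14)}=\frac1{2\sqrt\pi}\int_0^\infty\frac{(1-e^{-(z/2+1/4)u})\,e^u}{(e^u-1)^{3/2}}\,du .$$

The integral is Euler's beta integral after an integration by parts. It shows that $\Lambda$ is positive, strictly increasing and strictly concave.

Thus $m'(E)>0$, and the sequence $m_n$ is positive, strictly increasing and strictly concave for $n\ge-j$. For $n<-j$, Eq. (2) gives $m_n<0$. These facts imply $m_nm_{-n}<m_0^2$ for $n\ne0$, and Eq. (9) follows.

We also need the zeros of $D(z)=\hat S(z)-g\hat Q(z)$. By Eq. (8), $D$ is a nonvanishing factor times

$$\frac1{\Gamma(\frac34+\frac z2)}\left[\frac2{\Gamma(\frac14-\frac z2)}+\frac g{\Gamma(\frac34-\frac z2)}\right].$$

The bracket vanishes exactly at the eigenvalues $E_l$. The zeros of $D$ are therefore $E_l$ and $-\frac32-2l$, with $l\ge0$, and $D'(E_j)=\rho\,m'(E_j)\neq0$.

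We claim that **no two distinct zeros have midpoint $E_j$**. The shift $\Delta_l$ is the value at $z=E_l$ of $1-\frac2\pi\arctan(2\Lambda(z)/g)$, which is strictly decreasing and strictly convex. There are three cases.

- If $E_l+E_{l'}=2E_j$, then $\Delta_l+\Delta_{l'}-2\Delta_j$ is an even integer in $(-2,2)$, hence zero. Strict convexity forces $l=l'=j$.
- If $E_l-\frac32-2l'=2E_j$, then $l>j$ and $\Delta_l-2\Delta_j$ is an even integer. This is impossible because $0<\Delta_l<\Delta_j<1$.
- Two negative zeros have a negative midpoint.

## Appendix B: Estimates for the sinusoidal drive

*Coefficients.* The function $J(t,t-u)$ is entire in $(t,u,\alpha)$, is $\pi$-periodic in $t$, and equals $\sin u$ at $\alpha=0$. Its zeros $u=0$ and $u=d(t)$ are simple. Hence, in any fixed strip in $t$ and for small $\alpha$, the functions $d$, $c$ and $a$ are holomorphic, with $c=e^{i\theta}+O(\alpha)$ and $a=1+O(\alpha)$. The amplitude $a$ is also holomorphic in $u$ near $[0,\pi]$.

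The phase-space angle of a classical trajectory obeys $\dot\vartheta=1+(W_s-1)\sin^2\vartheta$. Integrating from $\vartheta=0$ to $\pi$ gives

$$d(t)=\pi+\tfrac{\pi\alpha}2\,p(t)+O(\alpha^2),\qquad p(t)=\tfrac12\sin2t-\nu. \tag{B1}$$

*Smoothing.* Split the integral for $Q$ smoothly into parts containing $u=0$ and $u=\pi$. After rescaling $u$, these have the form $\int_0^\infty u^{-1/2}a_\pm(t,u)\,b(t\pm u)\,du$, with smooth $a_\pm$ compactly supported in $u$. The second part is in addition composed with $\kappa$.

Expanding $a_\pm$ in Fourier series in $t$ produces convolutions with multipliers $O(|n|^{-1/2})$ and rapidly decreasing coefficients. Hence $Q:H^s\to H^{s+1/2}$ is bounded uniformly in $\alpha$. Both $Qb-Q_0b$ and $(Qb)\circ\kappa^{-1}-Q_0b$ are bounded pointwise by $C\alpha\|b\|_{C^1}$. Interpolation gives the norm convergence used in Sec. IV.

*Proof of Lemma 2.* We use optimal truncation with Agmon-type weights. Choose $Y$ large and $\delta_0>0$ small so that

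$$X(y)=\frac{2(1-\delta_0)\Delta_j}{\cosh y+2|\nu|}\qquad\text{satisfies}\qquad\int_0^YX(y)\,dy>A''.$$

Let $I$ be the interval $|E-E_j|\le\frac12\delta_0\min(\Delta_j,1-\Delta_j)$.

If $|\xi|\le X(y)$ and $|\mathrm{Im}\,2t|\le y$, then $|\xi p(t)|\le(1-\delta_0)\Delta_j$. Thus $\Delta+\xi p$ stays away from the even integers. By compactness, there is $\delta_1>0$ such that

$$r(t,\xi)=\big[1-e^{i\pi(\Delta+\xi p(t))}\big]^{-1}$$

is uniformly bounded for $E\in I$, $0\le y\le Y$, $|\xi|\le X(y)$ and $|\mathrm{Im}\,2t|\le y+3\delta_1$.

Put $N=\lfloor X(0)/\alpha\rfloor$. For $|n|\le N$, let $y_n$ be the largest $y\in[0,Y]$ with $\alpha|n|\le X(y)$. Otherwise let $y_n=0$. Define

$$w_n=\delta_1|n|+\sum_{0\le l<|n|}y_l,\qquad\|f\|_*=\sum_n|f_n|e^{w_n}.$$

Since $y_n$ is nonincreasing in $|n|$, we have $w_{n+l}\le w_n+(y_n+\delta_1)|l|$. Cauchy's estimate for Fourier coefficients then gives, for periodic holomorphic $f$,

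$$\|e_nf\|_*\le Ce^{w_n}\sup_{|\mathrm{Im}\,2t|\le y_n+2\delta_1}|f|. \tag{B2}$$

Define an operator $R$ on the modes $1\le|n|\le N$ by $Re_n=r_ne_n$, where

$$r_n=\begin{cases}1/[\hat S(E)(1-m_0/m_n)],&|n|\le n_0,\\ r(t,\alpha n),&n_0<|n|\le N.\end{cases}$$

The first line is well defined by Eq. (9). We claim that, on the strip in Eq. (B2),

$$(S-m_0Q)Re_n=e_n\big[1+O(n_0^{-1/2})+O_{n_0}(\alpha)\big]. \tag{B3}$$

For $|n|\le n_0$, this follows from Eq. (8) and the expansions of $d$, $c$ and $a$. For larger $|n|$, Eq. (B1) gives

$$SRe_n=e_n\big[r_n-c\,e^{2in(d-\pi)}\,r_n\circ\kappa\big]=e_n[1+O(\alpha)].$$

Also, $QRe_n=e_n\int_0^\pi(\sin u)^{-1/2}e^{2inu}B_n(t,u)\,du$, where $B_n$ and $\partial_uB_n$ are uniformly bounded because $\alpha|n|\le X(0)$. The primitive of $(\sin u)^{-1/2}e^{2inu}$ that vanishes at $u=0$ is $O(|n|^{-1/2})$. Integration by parts now proves Eq. (B3).

In a weighted $\ell^1$ space, it suffices to bound an operator on each basis vector. Thus $R$ and $QR$ are uniformly bounded in $\|\cdot\|_*$. Taking first $n_0$ large and then $\alpha$ small makes the norm of $T=(S-m_0Q)R-1$ at most $1/4$.

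Let $\Pi$ project onto the modes $|n|\le N$. Write $b_1=1+Rv$ and $G_1=m_0+\zeta$, where $v$ contains the modes $1\le|n|\le N$. The equation $\Pi(S-G_1Q)b_1=0$ becomes

$$v-\rho\zeta=-\Pi\big[(S-m_0Q)1+Tv-\zeta(Q1-\rho)-\zeta QRv\big].$$

Both $(S-m_0Q)1$ and $Q1-\rho$ are $O(\alpha)$ in $\|\cdot\|_*$. The right-hand side is therefore a contraction in the unknown $v-\rho\zeta$ on a ball of radius $C\alpha$. The fixed point is continuous in $E$. It gives the first bound of the lemma, since $\|\cdot\|_*$ dominates every Sobolev norm.

The residual $(S-G_1Q)b_1$ is bounded in $\|\cdot\|_*$ and contains only modes $|n|>N$. Its $H^K$ norm is therefore at most $C\exp(-\sum_{l=0}^Ny_l)$. Finally, $\alpha\sum_{l=0}^Ny_l\to\int_0^YX\,dy>A''$. ∎

## Appendix C: Joining two solutions

We prove Lemma 3. The derivative of $F$ at $b=1$ is

$$Lv=\mathrm{Im}\big[\bar\rho\,(S_0-gQ_0)v\big].$$

Let $\mathcal Y$ be the space of real $H^K$ functions supported in $[0,3\pi]$. Let $\chi$ be a smooth step that vanishes for $\tau\le\pi$ and equals $1$ for $\tau\ge2\pi$.

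*Approximate inverse.* For $w\in\mathcal Y$, define

$$R_0w(\tau)=-\frac{e^{-i\theta}\,[(1-\chi)w](\tau)+[\chi w](\tau+\pi)}{\bar\rho\sin\theta}.$$

This function is supported in $[0,2\pi]$, and substitution gives $\mathrm{Im}(\bar\rho\,S_0R_0w)=w$. Convolution with $P$ gains half a derivative. Hence $LR_0$ is the identity plus a compact operator on $\mathcal Y$, and its range is closed with finite codimension.

*Cokernel.* Let $\mathcal N$ be the space of real $\mu\in H^{-K}(0,3\pi)$ that annihilate $Lv$ for all complex $v\in C_c^\infty(0,2\pi)$. By density they annihilate the range of $LR_0$, so $\mathcal N$ is finite-dimensional. Testing with $v$ and $iv$ shows that its defining condition is

$$\mu(\tau)-e^{i\theta}\mu(\tau+\pi)=g\int_0^\pi P(u)\,\mu(\tau+u)\,du,\qquad0<\tau<2\pi. \tag{C1}$$

Since $\mu$ is real and $\sin\theta\ne0$, the real and imaginary parts of Eq. (C1) express $\mu(\tau)$ and $\mu(\tau+\pi)$ separately through the right-hand side. The intervals $(0,2\pi)$ and $(\pi,3\pi)$ overlap, so $\mu\in H^s(0,3\pi)$ implies $\mu\in H^{s+1/2}(0,3\pi)$. Thus $\mu$ is smooth up to the endpoints, and $\mathcal N$ is invariant under differentiation.

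The complexification of $\mathcal N$ is therefore spanned by exponential polynomials. If it contains $e^{i\xi\tau}$, it also contains the complex conjugate, and Eq. (C1) gives $D(E_j+\xi)=D(E_j-\bar\xi)=0$. All zeros of $D$ are real, so Appendix A forces $\xi=0$. The function $\tau$ is excluded by $D'(E_j)\neq0$. Hence $\mathcal N$ contains only constants.

Let $n_0>0$ now denote the squared norm of the state generated by $b=1$. Equation (5) gives

$$\int F(1+\zeta\chi)\,d\tau=\tfrac12[(1+\zeta)^2-1]\,n_0 .$$

Thus $L\chi\in\mathcal Y$ has nonzero integral, and the functions $Lv$ together with $L\chi$ span a dense subspace of $\mathcal Y$. We can therefore choose finitely many $v_i\in C_c^\infty(0,2\pi)$ such that the $Lv_i$, $L\chi$ and the range of $LR_0$ span $\mathcal Y$.

*Nonlinear problem.* With $w\in\mathcal Y$ and real $\zeta,\zeta_i$, set

$$b=(1-\chi)b_-+(1+\zeta)\chi b_++R_0w+\sum_i\zeta_iv_i .$$

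Then $F(b)\in\mathcal Y$, because $b$ agrees with a zero-flux solution on each side. It is a quadratic polynomial in the unknowns and is $O(\varepsilon_0)$ at the origin. Its derivative there is within $O(\varepsilon_0)$ of the surjection just constructed. The contraction principle, applied with a right inverse of that surjection, solves $F(b)=0$ with unknowns of size $O(\varepsilon_0)$.

*Smoothness.* Suppose $w\in H^s$ with $s\ge K$. Then $q=Q_0b$ is locally in $H^{s+1/2}$. Since $b-R_0w$ is smooth, $F(b)=0$ implies

$$w+\mathrm{Im}\big[(\bar q-\bar\rho)\,S_0R_0w\big]\in H^{s+1/2}_{\rm loc}.$$

The function $S_0R_0w$ is a combination of $w(\tau)$ and $w(\tau\pm\pi)$ with smooth coefficients. For $-1<\tau<\pi+1$ we thus obtain a finite linear system for the values $w(\tau+l\pi)$, $-1\le l\le3$, all other translates being zero. Its matrix is the identity plus a pointwise $O(\varepsilon_0)$ term with entries in $H^{s+1/2}$. Inverting it gives $w\in H^{s+1/2}$. By induction, $b$ is smooth. ∎
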